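\documentclass{article}
\usepackage{amsmath,amssymb,tikz}

\newcommand*\eps{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{Two Rows of Beads Make Circle Packing Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

An origami designer who wants a base with flaps of prescribed lengths has to
reserve a circular region of the paper for each flap. The circle/river method,
or tree method, turns this observation into an algorithm \cite{lang}: it first
arranges the regions on the paper, and then derives the creases from their
positions. Demaine, Fekete, and Lang \cite{dfl} showed in 2010 that the first
step is NP-hard for triangular, rectangular, and square paper, and that it is
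NP-hard as well to pack given circles into a container of any of these shapes.

In this paper, we prove all of these statements with one elementary
construction. We put a large circle at each corner and fill the rest of the
paper greedily. A short convexity argument shows that the resulting circles fit
in essentially only one way, even after their radii are changed slightly.
Between any two adjacent corner circles, the greedy packing contains a straight
row of small circles. Diameters add up along a row, so two rows can serve as the
two halves of a {\sc Partition} instance.

\section{Circle-River Design}
\label{sec:design}

The input of the tree method is a polygonal sheet of paper and a tree with edge
lengths. Let $l_{i,j}$ be the distance between leaves $i$ and $j$ in the tree.
The task is to choose a point $v_i$ of the paper for each leaf, so as to
maximize the {\em scale} $m$ subject to
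\[
|v_i-v_j|\ge m\,l_{i,j}\qquad\mbox{for all } i\ne j.
\]
If the tree is a star with edge lengths $r_i$, then $l_{i,j}=r_i+r_j$. Scale 1
is then attainable iff circles of radii $r_i$ can be arranged without overlap
and with their {\em centers} on the paper. As in \cite{dfl}, we call this
decision problem {\sc Circle Placement}. In {\sc Circle Packing}, the circles
must lie on the paper entirely. Throughout, circles are closed disks that are
allowed to touch, and input radii are rational numbers written in binary. A
solution of either problem is called a {\em layout}.

\section{Packing and Complexity}
\label{sec:complexity}

The reduction in \cite{dfl} starts from {\sc 3-Partition}. It tests each triple
in a separate pocket, by a first-order analysis of three circles pushing against
a fourth, and so it has to force many congruent pockets. This takes a different
argument for each shape of paper. The triangle relies on a uniqueness theorem
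for packings of equal circles. The square relies on two multi-circle gadgets,
one of them applied recursively; their uniqueness is only sketched, as is the
effect of rounding. Fekete, Keldenich, and Scheffer \cite{fks} carried the same
reduction over to circular containers. We know of no other proof.

Our reduction starts from {\sc Partition}: given positive integers
$a_1,\ldots,a_n$ with sum $2T$, decide whether some of them add up to $T$. This
problem is NP-complete \cite{gj}. It has only two bins, and the symmetry of the
paper supplies these, so we need no gadgets for multiplying pockets and no
results on optimal packings. The only geometric theorem that we quote is
Descartes' formula for four tangent circles. We obtain NP-hardness exactly as it
is stated in \cite{dfl}; since {\sc Partition} is only weakly NP-hard, we make
no claim about radii written in unary.

Several ingredients have appeared before. From \cite{dfl} we take the corner
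circles, the filling of gaps by inscribed circles of decreasing size, the
encoding of numbers by small changes of radii, and the words {\em rock}, {\em
pocket}, and {\em plug}. There, the filling seals off unwanted gaps; here, it is
the whole construction. Chains of circles serve as one-dimensional bins in the
hardness proofs of Klemz, N\"ollenburg, and Prutkin \cite{knp} and of Alt et
al.~\cite{shelf}, for problems in which every circle is required to touch a
given circle or line. The greedy packing is the classical Apollonian one, whose
integrality properties are well known; see \cite{lmw}.

Section~\ref{sec:pockets} describes the greedy packing,
Section~\ref{sec:forcing} shows that it is forced, and Section~\ref{sec:rows}
examines its rows. The reduction is defined in Section~\ref{sec:encoding} and
verified in Section~\ref{sec:paper}.

\section{Pockets and Plugs}
\label{sec:pockets}

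Let $k\in\{3,4\}$, and let $P$ be a regular $k$-gon of side 2. The unit circles
centered at its corners are the {\em rocks}. For {\sc Circle Placement}, the
paper is $P$. For {\sc Circle Packing}, it is the regular $k$-gon $P^+$ obtained
by moving each side of $P$ outward by 1; see Figure~\ref{fig:greedy}. In all
cases, the paper has diameter less than 6 and area at most 16.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}[shift={(0,-0.4226)}]
\draw (90:3.1547)--(210:3.1547)--(330:3.1547)--cycle;
\draw[dashed] (90:1.1547)--(210:1.1547)--(330:1.1547)--cycle;
\draw[fill=gray!40] (0,0) circle (0.1547);
\foreach \a in {90,210,330}{\begin{scope}[rotate=\a]
 \draw (1.1547,0) circle (1);
 \draw (2.488,0) circle (0.3333);
 \draw (-1.3274,0) circle (0.25);
 \draw[fill=gray!40] (-0.2175,0) circle (0.0628);
 \draw[fill=gray!40] (-0.3143,0) circle (0.034);
\end{scope}}
\end{scope}
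\begin{scope}[shift={(5.5,0)}]
\draw (-2,-2) rectangle (2,2);
\draw[dashed] (-1,-1) rectangle (1,1);
\draw[fill=gray!40] (0,0) circle (0.4142);
\foreach \a in {0,90,180,270}{\begin{scope}[rotate=\a]
 \draw (1,1) circle (1);
 \draw (1.8284,1.8284) circle (0.1716);
 \draw (1.75,0) circle (0.25);
 \draw[fill=gray!40] (0.5224,0) circle (0.1082);
 \draw[fill=gray!40] (0.6804,0) circle (0.0498);
 \draw[fill=gray!40] (0.7589,0) circle (0.0287);
\end{scope}}
\end{scope}
\end{tikzpicture}
\caption{The polygons $P$ (dashed) and $P^+$, the rocks, and some of the first
plugs. The central rows are shaded.}
\label{fig:greedy}
\end{figure}

A {\em wall} is a circle that is already in position or, in the packing problem,
one of the $k$ closed half-planes outside $P^+$. A {\em pocket} is a connected
component of the paper minus the walls. The {\em curvature} of a circle is the
reciprocal of its radius, and that of a half-plane is 0. Let $\omega=\sqrt3$ for
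the triangle and $\omega=1+\sqrt2$ for the square. We meet three kinds of
pockets. Each has an inscribed circle that touches all of its walls, called its
{\em plug}.
\begin{itemize}
\item A {\em 3-pocket} lies between three mutually tangent walls, of curvatures
$\alpha,\beta,\gamma$. By Descartes' formula \cite{lmw}, its plug has curvature
\begin{equation}
\label{eq:descartes}
\delta=\alpha+\beta+\gamma+2s,\qquad\mbox{where }
s=\sqrt{\alpha\beta+\beta\gamma+\gamma\alpha}.
\end{equation}
\item A {\em corner pocket} lies between two half-planes and a circle of
curvature $\gamma$ that touches both. Its plug has curvature $\omega^2\gamma$.
\item The pocket between the four rocks of the square has a plug of curvature
$\omega$.
\end{itemize}
Inserting a plug splits its pocket into 3-pockets and at most one corner pocket,
so we can go on inserting plugs forever. The walls of a pocket are the {\em
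parents} of its plug, and {\em ancestors} are defined accordingly. Every plug is
smaller than its parents. The first plugs have curvatures $3+2\sqrt3$, $\omega$,
4, or $\omega^2$, with $\omega$ occurring only for the square; hence every plug
has curvature greater than $9/4$.

For $0<\rho<1$, the {\em greedy packing} $G$ consists of the rocks and all plugs
of radius at least $\rho$. Comparing areas shows that it has $N\le 6/\rho^2$
circles.

The key fact is that a circle almost as large as the plug must lie almost where
the plug does.

\begin{lemm}
\label{le:convex}
Let $x$ be a point of a pocket whose plug has center $o$ and radius $r$. Then
some wall $W$ of the pocket satisfies $\dist(x,W)\le r\,(1-|x-o|/6)$.
\end{lemm}

\proof
We may assume $x\ne o$. Follow the ray from $o$ through $x$ beyond $x$, until it
meets a wall $W$ in a point $y$. Since $W$ is convex, so is the function
$\dist(\cdot,W)$. It equals $r$ at $o$ and 0 at $y$, so its value at $x$ is at
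most $r\,(1-|x-o|/|y-o|)$. Finally, $|y-o|<6$.
\qed

We also need to tell different radii apart. Let $q=3$ for the triangle and $q=2$
for the square, and let $\Lambda$ be the set of numbers $a+b\sqrt q$ with
nonnegative integers $a,b$.

\begin{lemm}
\label{le:gap}
All curvatures of rocks and plugs lie in $\Lambda$. If two of their radii are
distinct and at least $\rho/2$, then they differ by at least $\rho^3/16$.
\end{lemm}

\proof
We show by induction that the values $s$ of the 3-pockets lie in $\Lambda$ as
well. The first 3-pockets have curvatures $(0,1,1)$, $(1,1,1)$, or
$(1,1,1+\sqrt2)$, and $s\in\{1,\omega\}$. A corner plug creates 3-pockets
$(0,\gamma,\omega^2\gamma)$, with $s=\omega\gamma$. The plug in
(\ref{eq:descartes}) creates 3-pockets such as $(\alpha,\beta,\delta)$, for
which $\alpha\beta+(\alpha+\beta)\delta=(\alpha+\beta+s)^2$. As $\Lambda$ is
closed under sums and products, the first claim follows.

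Two distinct curvatures of at most $2/\rho$ differ by some $a+b\sqrt q\ne0$ with
integers $a,b$ and $|a|,|b|\sqrt q\le2/\rho$. From $|a^2-qb^2|\ge1$ we get
$|a+b\sqrt q|\ge\rho/4$. Multiplying by the two radii gives the second claim.
\qed

\section{Forcing the Layout}
\label{sec:forcing}

Suppose that we take the circles of $G$ off the paper, change their radii
slightly, and find a layout of the changed circles. The radius that a circle had
before the change is its {\em nominal radius}. We will match every $D\in G$, of
radius $r(D)$, to a circle of the layout with nominal radius $r(D)$, called the
{\em occupant} of $D$. Let $r'(D)$ be the actual radius of the occupant. The
{\em error} $e(D)$ is $|r'(D)-r(D)|$ plus the distance between the centers of
$D$ and its occupant. Half-planes have error 0. We begin with the rocks.

\begin{lemm}
\label{le:rocks}
There is an absolute constant $C\ge13$ such that, for $\eta\le1/C$, any layout
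of $k$ circles with radii within $\eta$ of 1 can be matched to the rocks with
errors at most $C\eta$.
\end{lemm}

\proof
After moving the centers $p_i$ by at most $2\eta$, we may assume that they lie
in $P$ and have mutual distances at least $2-O(\eta)$. It suffices to show that
each is within $O(\eta)$ of a corner.

For the triangle, put the origin at the center of $P$. Then
\[
12-O(\eta)\le\sum_{i<j}|p_i-p_j|^2\le3\sum_i|p_i|^2 .
\]
A point $p\in P$ with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$
has $|p|^2=4/3-4\sum_{i<j}\lambda_i\lambda_j$. So for each center, the two
smaller coordinates are $O(\eta)$.

For the square, each of the four quadrants has diameter $\sqrt2$, and therefore
holds exactly one center. Let $x_i,y_i\in[0,1]$ be the distances from $p_i$ to
the nearest vertical and horizontal side. Horizontal neighbors satisfy
\[
|p_i-p_j|^2=(2-x_i-x_j)^2+(y_i-y_j)^2\le4-2(x_i+x_j)+(y_i+y_j),
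\]
and vertical neighbors satisfy the same with $x$ and $y$ exchanged. The four
inequalities add up to $16-O(\eta)\le16-\sum_i(x_i+y_i)$.
\qed

Set $M=\lceil C/\rho\rceil$ and $K=M^N$. Given a matching, let $\mu(D)$ be the
largest value of $|r'(A)-r(A)|$, where $A$ ranges over $D$, the circles among
its ancestors, and the rocks.

\begin{lemm}
\label{le:forced}
If no radius is changed by more than $1/K^2$, then every layout can be matched
bijectively to $G$, respecting nominal radii, such that
\begin{enumerate}
\item[(a)] $e(D)\le K\mu(D)$ for all $D\in G$;
\item[(b)] for every plug $D\in G$, the excess $r'(D)-r(D)$ is at most the
largest error of a parent of $D$.
\end{enumerate}
\end{lemm}

\proof
We treat the circles of the layout by decreasing nominal radius. The $j$th one
will occupy a circle $D$ whose parents are occupied circles or half-planes, with
$e(D)\le M^j\mu(D)$; in particular, $e(D)\le1/K$. Lemma~\ref{le:rocks} takes
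care of the first $k$.

Let the next circle have center $x$, nominal radius $r$, and actual radius $r'$.
Consider the pockets left by the circles of $G$ that are occupied so far. All
circles of radius greater than $r$ are occupied, so the plugs of these pockets
have radius at most $r$. Because the layout is feasible, every current wall $W$
satisfies $\dist(x,W)\ge r'-e(W)>0$. Hence $x$ lies in one of the pockets. Let
$D$ be its plug, $o$ the center of $D$, and $E$ the largest error of a parent of
$D$. Lemma~\ref{le:convex} yields
\begin{equation}
\label{eq:step}
r'-E\le r(D)\,(1-|x-o|/6).
\end{equation}
It follows that $r-2/K\le r(D)\le r$. As $2/K<\rho^3/16$, Lemma~\ref{le:gap}
shows that $r(D)=r$, and we let the circle occupy $D$.

Now (\ref{eq:step}) gives (b), and also $|x-o|\le6(E+\mu(D))/\rho$. By
induction, $E\le M^{j-1}\mu(D)$, so
$e(D)\le(13/\rho)M^{j-1}\mu(D)\le M^j\mu(D)$.
\qed

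\section{Rows of Beads}
\label{sec:rows}

Consider a cusp between two touching rocks. Choose coordinates in which these
rocks are centered at $(0,\pm1)$ and the cusp opens to the right. A circle with
center $(x,0)$ and radius $r$ touches both rocks iff $x^2+1=(1+r)^2$, that is,
iff $\frac1{x-r}-\frac1{x+r}=1$. So for $x>0$, it meets the axis in an interval
$[\frac1{t+1},\frac1t]$ with $t>0$, and its radius is
\[
b(t)=\frac1{2t(t+1)}.
\]
The plugs that are inserted into the cusp, one after the other, therefore have
parameters $t,t+1,t+2,\ldots$ We call them {\em beads}, and their sequence a
{\em row}. The first bead of a row has curvature at most $3+2\sqrt3<12$, so its
parameter is less than 2. There are $k$ congruent {\em central rows}, which
start at the plug in the center of the paper. Different rows share no other
bead.

A plug elsewhere in $G$ may happen to have the same radius as a bead. However,
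two consecutive radii suffice to recognize a row.

\begin{lemm}
\label{le:row}
Let $t\ge2$. If a plug $Y$ of radius $b(t+1)$ has an ancestor $X$ of radius
$b(t)$, then $Y$ is a bead.
\end{lemm}

\proof
Let $g$ denote the square root of the curvature. Then $g(X)>3$, and
\[
(g(Y)-g(X))^2=\frac4{1+\sqrt{1-(t+1)^{-2}}}\in(2,\,2.1),
\]
so $1<g(Y)-g(X)<3/2$. Consider one step from a parent $W$ to a plug $D$ on the
way from $X$ to $Y$. In a corner pocket, $g$ increases by $(\omega-1)g(W)>3/2$.
In a 3-pocket whose other two walls have curvatures $\alpha$ and $\beta$,
formula (\ref{eq:descartes}) gives
\begin{equation}
\label{eq:growth}
g(D)\ge g(W)+\sqrt{\alpha+\beta},
\end{equation}
with equality if $\alpha\beta=0$. Thus $g$ increases by exactly 1 if these walls
are a rock and a half-plane, by at least $\sqrt2$ if they are two rocks, and by
more than $3/2$ if one of them is a plug. A total strictly between 1 and $3/2$
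can only come from a single step between two rocks.
\qed

\section{Encoding the Input}
\label{sec:encoding}

Let $a_1,\ldots,a_n$ be an instance of {\sc Partition} with sum $2T$. Let $\tau$
be the parameter in $[n+2,n+3)$ that occurs in the central rows, and put
\[
r_i=b(\tau+i)\quad(0\le i\le n+2),\qquad\rho=r_{n+2},\qquad u=\frac1{\tau+n+2}.
\]
Note that $r_0<4\rho$ and $1/\rho=O(n^2)$. This choice of $\rho$ fixes $G$, $N$,
and $K$. Any row that has a bead of radius $\rho$ has beads of radii
$r_0,\ldots,r_{n+2}$, which we denote by $B_0,\ldots,B_{n+2}$. The diameters of
$B_1,\ldots,B_{n+1}$ tile the interval $[u,1/(\tau+1)]$, so
\begin{equation}
\label{eq:length}
\sum_{i=1}^{n+1}2r_i=\frac1{\tau+1}-u.
\end{equation}

Let $\eps=(KT)^{-c}$ for a sufficiently large absolute integer constant $c$. We
write $O^*(\cdot)$ to hide factors that are bounded by a fixed polynomial in
$KT$, independent of $c$; this covers $n$ and $1/\rho$. Let $S=\eps^2+T\eps^3$.
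Our instance consists of the circles of $G$, with $n+4$ changes.
\begin{itemize}
\item For $i=1,\ldots,n$, one circle of radius $r_i$ has its diameter reduced by
$a_i\eps^3$. This is {\em item} $i$.
\item Two circles of radius $r_{n+1}$ have their diameters reduced by $\eps^2$.
These are the {\em keys}.
\item Two circles of radius $\rho=b(1/u)$ are enlarged to radius $w=b(1/(u+S))$.
These are the {\em wedges}.
\end{itemize}
A wedge that is pushed all the way into a cusp between two rocks reaches out to
$u+S$ instead of $u$, so the rest of its row has to save a length of $S$. The
purpose of the keys is to keep the wedges from going anywhere else. The function
$f(v)=b(1/v)=v^2/(2+2v)$ is convex, with $f(0)=0$ and $f'<1$. Hence
$f'(u)\ge f(u)/u\ge\rho$, and
\begin{equation}
\label{eq:wedge}
\rho\eps^2\le w-\rho\le S.
\end{equation}

Finally, we round every radius down, by at most $\eps^4$, to a rational multiple
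of the side length of the paper. Scaling then gives rational radii and paper of
side 1; for the analysis, we keep the original units.

All of this takes polynomial time. There are $N=O(n^4)$ circles, and the proof
of Lemma~\ref{le:gap} computes their curvatures exactly, as pairs of integers.
Each radius is then given by a fixed formula with square roots, and it is needed
to $O(\log(1/\eps))=O(N\log M+\log T)$ bits.

\section{Triangular, Square, and Rectangular Paper}
\label{sec:paper}

It remains to check the two directions of the reduction.

\begin{lemm}
\label{le:yes}
If the {\sc Partition} instance is solvable, then the circles have a layout.
\end{lemm}

\proof
It suffices to lay out the circles before rounding. Start from $G$, and consider
the pocket between $B_0$ and the two rocks of a central row. By
(\ref{eq:growth}), the plug between $B_i$, $B_{i+1}$, and a rock has
$g>2g(B_0)$, so its radius is less than $r_0/4<\rho$. Hence
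$B_1,\ldots,B_{n+2}$ are the only circles of $G$ in this pocket.

Use one central row for each half of the partition. In it, replace $B_i$ by item
$i$ for every $i$ in that half, $B_{n+1}$ by a key, and $B_{n+2}$ by a wedge.
Slide the $n+2$ circles along the axis toward $B_0$, until each touches its
predecessor. The first $n+1$ of them have neither grown nor moved toward the
cusp, so they do not overlap the rocks. Their diameters have lost exactly $S$ in
total, so the right end of the wedge is at $u+S$, where it just touches both
rocks.
\qed

\begin{lemm}
\label{le:no}
If the circles have a layout, then the {\sc Partition} instance is solvable.
\end{lemm}

\proof
All radii have been changed by $O^*(\eps^2)$, so Lemma~\ref{le:forced} applies,
and all errors are $O^*(\eps^2)$.

Let $Y\in G$ be occupied by a wedge. Its ancestors have radius greater than
$\rho$, so none of them is occupied by the other wedge. If none were occupied by
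a key, then the parents of $Y$ would have errors $O^*(\eps^3)$ by
Lemma~\ref{le:forced}(a). Part (b) would then give $w-\rho=O^*(\eps^3)$,
contradicting (\ref{eq:wedge}). So $Y$ has an ancestor of radius $r_{n+1}$. By
Lemma~\ref{le:row}, $Y$ is the bead $B_{n+2}$ of some row.

In the coordinates of this row, let the occupant of $B_i$ have center
$(x_i,y_i)$ and radius $r_i'$. We first locate the two ends. Circles of nominal
radius at least $r_0$ have only been rounded, so $B_0$ and the rocks have errors
$O^*(\eps^4)$. In particular,
\begin{equation}
\label{eq:right}
x_0-r_0'\le\frac1{\tau+1}+O^*(\eps^4).
\end{equation}
The center of the wedge has distance at most $(x_{n+2}^2+1)^{1/2}$ from the
nearer of the points $(0,\pm1)$, so $x_{n+2}^2+1\ge(1+w)^2-O^*(\eps^4)$. By the
choice of $w$, we have $(1+w)^2=(u+S-w)^2+1$. Since $x_{n+2}>0$ and
$u+S-w\ge\rho$, this gives
\begin{equation}
\label{eq:left}
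x_{n+2}+r_{n+2}'\ge u+S-O^*(\eps^4).
\end{equation}

Between the ends, zigzagging gains almost nothing. The error bound shows that
$x_0>\cdots>x_{n+2}$ and $|y_i|=O^*(\eps^2)$. Consecutive centers have distance
at least $r_i'+r_{i+1}'\ge\rho$, so by Pythagoras,
\[
x_i-x_{i+1}\ge r_i'+r_{i+1}'-(y_i-y_{i+1})^2/\rho
\ge r_i'+r_{i+1}'-O^*(\eps^4).
\]
Summing over $i=0,\ldots,n+1$ and using (\ref{eq:length}), (\ref{eq:right}), and
(\ref{eq:left}), we obtain
\[
\sum_{i=1}^{n+1}2(r_i-r_i')\ge S-O^*(\eps^4)=\eps^2+T\eps^3-O^*(\eps^4).
\]
Let $I$ be the set of items that occupy beads of this row. The left-hand side is
at most $\eps^2+\eps^3\sum_{i\in I}a_i+O^*(\eps^4)$. Hence
$\sum_{i\in I}a_i\ge T-O^*(\eps)$, and by integrality $\sum_{i\in I}a_i\ge T$.

A row has only one bead of radius $\rho$, so the two wedges are in different
rows. This yields two disjoint sets of items, each of sum at least $T$. The
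total is $2T$, so both sums equal $T$.
\qed

The two lemmas hold for $k=3$ and $k=4$, and for both kinds of layout. As a
square is a special rectangle, we have proved the result of \cite{dfl}.

\begin{theo}
{\sc Circle Placement} and {\sc Circle Packing} are NP-hard for an equilateral
triangle, for a square, and for a given rectangle.
\end{theo}

The star trees of Section~\ref{sec:design} translate this back to origami.

\begin{coro}
Maximizing the scale in circle/river origami design is NP-hard on triangular, on
square, and on rectangular paper.
\end{coro}

\section{Conclusions}
\label{sec:conc}

We have seen that a greedy packing is rigid enough to carry a hardness proof on
its own: changing $n+4$ of its radii encodes {\sc Partition}. The argument
leaves some questions unanswered.
\begin{itemize}
\item Our changes to the radii are exponentially small. Is there an equally
simple reduction in which all numbers have polynomial magnitude?
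\item Lemma~\ref{le:convex} needs convex walls, and the outside of a circular
container is not convex. Can the lemma be adapted so that the same proof yields
the hardness result of \cite{fks}?
\end{itemize}

\end{document}
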